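\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\CFT}{\mathrm{CFT}}
\newcommand{\BV}{\Delta^{\mathrm{BV}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Observables of the conformal Laplacian]{Observables of the conformal Laplacian: A short proof by mean values and Wick exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

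\begin{document}

\begin{abstract}
Moriwaki identified the observables of the conformal Laplacian on an open set of $\R^d$ with the symmetric algebra of the dual of the harmonic functions. He embedded the observables on the unit disk into a Hilbert Fock space and computed their products, which in dimension two involve a cocycle responsible for the central charge. We give a short, self-contained proof of these results. The analysis is organized around one $L^2$ estimate, obtained from the mean value property. The algebra reduces to one Gaussian formula, valid in every dimension and for any number of disks. The conformal Ward identity follows from it by Cauchy's formula.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the framework of Costello and Gwilliam \cite{CG}, the observables of a free field form a quotient of the polynomial algebra on test functions, and observables on disjoint regions can be multiplied. For the conformal Laplacian, Moriwaki \cite{Mo1} obtained in this way a symmetric monoidal functor $F$ from Riemannian manifolds and conformal embeddings to vector spaces, and described it on Euclidean open sets. The aim of this note is to simplify the proof of that description.

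Fix $d\geq2$, and put $\gamma=\frac{d-2}{2}$ and $\Delta=-\sum_i\pa_i^2$. The Green function is
\[
G(x,y)=-\frac{\log|x-y|}{2\pi}\quad(d=2),\qquad
G(x,y)=\frac{|x-y|^{2-d}}{(d-2)\omega_d}\quad(d\geq3),
\]
where $\omega_d$ is the volume of $S^{d-1}$. We write $G(f,f')=\iint G(x,y)f(x)f'(y)$.

For $U\subset\R^d$ open, $H(U)$ is the space of harmonic functions with the topology of locally uniform $C^\infty$ convergence. Its continuous dual is $H'(U)$, and $H'(U)_0=\{A\in H'(U)\mid A(1)=0\}$. A test function $f$ gives the functional $A_f(u)=\int fu$. If a kernel $k(x,y)$ is harmonic in each variable, $k(A,B)$ is the result of applying $A$ in $x$ and $B$ in $y$. For conformal embeddings $\phi,\psi$ with conformal factors $\Om_\phi,\Om_\psi$, put
\begin{gather*}
(\phi_*A)(u)=A\bigl(\Om_\phi^\gamma\cdot(u\circ\phi)\bigr),\\
G_{\phi,\psi}(x,y)=\Om_\phi(x)^\gamma\,\Om_\psi(y)^\gamma\,G(\phi(x),\psi(y)),\qquad
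k_\phi=G_{\phi,\phi}-G.
\end{gather*}
Let $\bD$ be the open unit disk of $\R^d$. Let $\Harm_n$ be the space of homogeneous harmonic polynomials of degree $n$, with the $L^2$ inner product of the unit sphere of total mass one. Exponentials below are formal generating series, and all symmetric algebras are algebraic.

\begin{main}[Moriwaki \cite{Mo1}]
\leavevmode
\begin{enumerate}
\item For every open $U\subset\R^d$, the rule $[e^f]\mapsto e^{G(f,f)/2}e^{A_f}$ defines a linear isomorphism $\Psi_U:F(U)\to\Sym H'(U)$.

\item For $A\in H'(\bD)$, let $t_n\in\Harm_n$ represent $A|_{\Harm_n}$. Then $A\mapsto(t_n)_{n\geq0}$ is a bijection onto the sequences with $\|t_n\|\leq Cr^n$ for some $C>0$ and $0<r<1$. For $d\geq3$ it embeds $F(\bD)$ densely into the Fock space over
\[
H_\CFT=\Bigl\{(t_n)\Bigm|\sum_n\tfrac{2n+d-2}{d-2}\|t_n\|^2<\infty\Bigr\}.
\]
For $d=2$, the complexification of $\Sym H'(\bD)_0$ embeds densely into the Fock space over $\cB\oplus\overline{\cB}$, where $\cB$ is the Bergman space.

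\item Under $\Psi$, the product attached to conformal embeddings $\phi_i:U_i\to V$ of open subsets of $\R^d$ with disjoint images is
\[
\begin{aligned}
&\rho_{\phi_1,\dots,\phi_n}(e^{A_1},\dots,e^{A_n})\\
&\qquad=\exp\Bigl(\frac12\sum_ik_{\phi_i}(A_i,A_i)+\sum_{i<j}G_{\phi_i,\phi_j}(A_i,A_j)\Bigr)\,e^{\sum_i\phi_{i*}A_i}.
\end{aligned}
\tag{$\star$}
\]
If $d\geq3$ and the domain of $\phi$ is connected, then $k_\phi=0$, so $\Psi$ is natural. If $d=2$, then $\Sym H'(\bD)_0$ is closed under the disk products, and on it $k_\phi$ may be replaced by $-\frac1{2\pi}H_\phi$, where
\[
H_\phi(z,w)=\log\Bigl|\frac{\phi(z)-\phi(w)}{z-w}\Bigr|-\frac12\log|\phi'(z)\phi'(w)|.
\]
This is a harmonic cocycle, it vanishes exactly for M\"obius maps, and it gives the energy-momentum tensor central charge $1$.
\end{enumerate}
\end{main}

The last clause is made precise in \eqref{eq_T} and Theorem~\ref{thm_Ward}.

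\subsection*{0.1. Products and exponentials}
In \cite{Mo1} the products are found by keeping track of contractions, first for $d\geq3$ and then for $d=2$. They are evaluated on point observables through explicit representatives, and the Ward identity is checked on a sum over pairings. We use instead the fact that exponentials are eigenvectors of every contraction operator. Each step then multiplies an exponential by a Gaussian factor, and $(\star)$ is obtained by adding exponents. The dimension enters only in the evaluation of $k_\phi$.

\subsection*{0.2. Harmonic functionals and mean values}
The mean value property bounds every $A\in H'(U)$ by the $L^2$ norm on a compact set. We use this estimate twice. With the Riesz theorem and a radial mollifier, it produces a test function representing $A$. This replaces the Hahn--Banach extension, the parametrix and the convolution of distributions in \cite[\S3.1]{Mo1}. Tested on a homogeneous polynomial, it gives the decay in (2). This replaces the sup-norm bounds for spherical harmonics and the comparison of seminorms in \cite[\S3.2]{Mo1}.

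\subsection*{0.3. Relation to earlier work}
The results are Moriwaki's, and the individual tools are classical. Our contribution is the shorter route between them. Proposition~\ref{prop_Wick} is due to Costello and Gwilliam \cite{CG}; see also \cite{GR}. Wick exponentials are standard for Gaussian fields \cite{Jan}. Kang and Makarov \cite{KM} develop Wick calculus and Ward identities for the Gaussian free field. The Schwarzian derivative arises from a difference of two-point functions there and in \cite{CRV}.

Duality for solutions of elliptic equations goes back to Grothendieck \cite{Gro} and Malgrange \cite{Mal}; see \cite{NS} for Riemann surfaces. We use none of these duality theorems. The radial mollifier is borrowed from the usual proof of Weyl's lemma. Our injectivity argument keeps the plan of \cite{Mo1}, which is to show that a Newton potential has compact support, but needs no explicit expansion of $G$.

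Section~\ref{sec_prelim} lists the standard facts we use. Section~\ref{sec_functor} constructs $F$ and computes $k_\phi$. Section~\ref{sec_obs} proves the Main Theorem and the Ward identity.

\section{Preliminaries}\label{sec_prelim}

This section fixes notation and states the facts from conformal geometry and potential theory on which the proof depends.

\subsection{Conformal embeddings}
Manifolds are oriented, Riemannian, of dimension $d$ and without boundary. A \emph{conformal embedding} $\phi:M\to N$ is an orientation-preserving open embedding with $\phi^*g_N=\Om_\phi^2g_M$ and $\Om_\phi>0$. These maps form a symmetric monoidal category under disjoint union. For $u\in C^\infty(N)$ and $f,h\in\Cc(M)$, put
\[
u^\phi=\Om_\phi^\gamma\cdot(u\circ\phi),\qquad
W_\phi f=(\Om_\phi^{-\gamma-2}f)\circ\phi^{-1},\qquad
\tilde W_\phi h=(\Om_\phi^{-\gamma}h)\circ\phi^{-1},
\]
the last two extended by zero. Let $L=\Delta_g+\frac{d-2}{4(d-1)}\mathrm{Scal}_g$ be the conformal Laplacian, which is $\Delta$ on $\R^d$. Its covariance \cite[(2.7)]{LP} and a change of variables give
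\begin{equation}\label{eq_cov}
L(u^\phi)=\Om_\phi^{\gamma+2}\cdot(Lu)\circ\phi,\qquad
\int_N(W_\phi f)\,u=\int_Mf\,u^\phi .
\end{equation}
Taking $u=\tilde W_\phi h$, for which $u^\phi=h$, we get
\begin{equation}\label{eq_W}
L\tilde W_\phi h=W_\phi Lh,\qquad
\int_N(W_\phi f)(\tilde W_\phi h)=\int_Mfh .
\end{equation}

For $d=2$, a conformal embedding of plane open sets is an injective holomorphic map. For $d\geq3$, Liouville's theorem \cite{Bl} says that a conformal map on a connected open subset of $\R^d$ is a M\"obius map, that is, a composition of similarities and the inversion $x\mapsto x/|x|^2$. In any dimension, M\"obius maps satisfy
\begin{equation}\label{eq_Mob}
|\phi(x)-\phi(y)|^2=\Om_\phi(x)\Om_\phi(y)|x-y|^2,
\end{equation}
because the generators do and the identity is preserved by composition.

\subsection{Harmonic functions}
We need three textbook facts; see \cite[Theorem 3.3.2]{Hor} and \cite[1.4, 5.12, 5.34]{ABR}.
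\begin{itemize}
\item[(H1)] For $f\in\Cc(\R^d)$, the potential $Gf(x)=\int G(x,y)f(y)\,dy$ is smooth, and $\Delta Gf=G\Delta f=f$.
\item[(H2)] If $u\in H(U)$ and $\eta\in\Cc(B_\epsilon(0))$ is radial with integral $1$, then $u(x)=(\eta*u)(x)$ whenever $B_\epsilon(x)\subset U$.
\item[(H3)] If $u$ is harmonic on a ball, the homogeneous terms of its Taylor series at the centre are harmonic, and their sum converges to $u$ locally uniformly on the ball. The spaces $\Harm_n$ are mutually orthogonal in $L^2(S^{d-1})$.
\end{itemize}

\subsection{Exponentials}
Let $E$ be a vector space. An identity involving $e^f$, for $f\in E$, is read by substituting $f=s_1f_1+\dots+s_mf_m$ and comparing coefficients of the formal variables $s_i$. Different exponentials receive different variables. The coefficient of $s_1\cdots s_m$ in $e^f$ is $f_1\cdots f_m$. Hence a linear map on $\Sym E$ is determined by its values on exponentials.

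A symmetric bilinear form $k$ on $E$ defines the contraction
\[
\pa_k(f_1\cdots f_m)=\sum_{i<j}k(f_i,f_j)\prod_{l\neq i,j}f_l .
\]
It lowers degree, so $e^{\pa_k}$ is a linear automorphism of $\Sym E$. Since $\pa_kf^m=\binom m2k(f,f)f^{m-2}$, we have $\pa_ke^f=\frac12k(f,f)e^f$, and therefore
\begin{equation}\label{eq_eigen}
e^{\pa_k}e^f=e^{k(f,f)/2}e^f .
\end{equation}

\section{The functor and the Green function}\label{sec_functor}

In this section we define $F$, remove the quantum term from its relations, and compute how $G$ changes under a conformal embedding.

\subsection{Quantum observables}
Put $P(M)=\Sym\Cc(M)$. The operator $\BV:P(M)\otimes\Cc(M)\to P(M)$ of \cite{CG,Mo1} is
\[
\BV(f_1\cdots f_m\otimes h)=-f_1\cdots f_m\cdot Lh+\sum_i\Bigl(\int f_ih\Bigr)\prod_{l\neq i}f_l .
\]
On exponentials it reads
\begin{equation}\label{eq_BV}
\BV(e^f\otimes h)=\Bigl(\int fh-Lh\Bigr)e^f .
\end{equation}
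Let $R(M)$ be its image, and set $F(M)=P(M)/R(M)$.

\begin{prop}
The maps $F(\phi)[e^f]=[e^{W_\phi f}]$ make $F$ a symmetric monoidal functor.
\end{prop}

\begin{proof}
By \eqref{eq_W}, the algebra map $\Sym W_\phi$ sends \eqref{eq_BV} to $\BV(e^{W_\phi f}\otimes\tilde W_\phi h)$, so it descends to $F$. The chain rule gives $W_{\psi\circ\phi}=W_\psi W_\phi$. The identification $P(M_1\sqcup M_2)=P(M_1)\otimes P(M_2)$, $e^{f_1+f_2}=e^{f_1}\otimes e^{f_2}$, is natural, associative and symmetric. For $h$ supported in $M_i$ we have $\int(f_1+f_2)h=\int f_ih$. Hence
\[
R(M_1\sqcup M_2)=R(M_1)\otimes P(M_2)+P(M_1)\otimes R(M_2),
\]
and $F(M_1\sqcup M_2)=F(M_1)\otimes F(M_2)$. Finally, $F(\emptyset)=\R$.
\end{proof}

Thus conformal embeddings $\phi_i:M_i\to N$ with disjoint images give a product
\begin{equation}\label{eq_prod}
[e^{f_1}]\otimes\dots\otimes[e^{f_n}]\longmapsto\bigl[e^{\sum_iW_{\phi_i}f_i}\bigr],
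\end{equation}
compatible with composition and permutations. In particular, $F(\bD)$ is an algebra over the operad of conformal embeddings $\bD\sqcup\dots\sqcup\bD\to\bD$.

\subsection{Wick ordering}
From now on $U,U',V$ are open subsets of $\R^d$.

\begin{prop}[\cite{CG}]\label{prop_Wick}
The map $e^{\pa_G}$ induces a linear isomorphism
\[
F(U)\longrightarrow\Sym\bigl(\Cc(U)/\Delta\Cc(U)\bigr).
\]
\end{prop}

\begin{proof}
By (H1), $G(f,\Delta h)=\int fh$. Apply \eqref{eq_eigen} to $f+s\Delta h$ and take the coefficient of $s$:
\[
e^{\pa_G}(\Delta h\cdot e^f)=\Bigl(\int fh+\Delta h\Bigr)\,e^{\pa_G}e^f .
\]
By \eqref{eq_BV}, this says that $e^{\pa_G}\BV(e^f\otimes h)=-\Delta h\cdot e^{\pa_G}e^f$. So the bijection $e^{\pa_G}$ carries $R(U)$ onto the ideal generated by $\Delta\Cc(U)$.
\end{proof}

\subsection{The anomaly kernel}
For an injective holomorphic map $\phi$ on $U\subset\C$, put
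\[
Q_\phi(z,w)=\frac{\phi(z)-\phi(w)}{z-w},\qquad \tilde H_\phi=\log|Q_\phi| .
\]
With $Q_\phi(z,z)=\phi'(z)$, the function $Q_\phi$ is holomorphic and nowhere zero on $U\times U$. Hence $\tilde H_\phi$ and $H_\phi$ are smooth, and harmonic in each variable.

\begin{lem}\label{lem_kernel}
Let $\phi:U\to V$ and $\psi:U'\to V$ be conformal embeddings. If their images are disjoint, $G_{\phi,\psi}$ is smooth and harmonic in each variable. The kernel $k_\phi$ extends across the diagonal with the same properties. It is zero if $d\geq3$ and $U$ is connected, and it is $-\frac1{2\pi}\tilde H_\phi$ if $d=2$.
\end{lem}

\begin{proof}
By \eqref{eq_cov}, $G_{\phi,\psi}$ is harmonic in each variable wherever $\phi(x)\neq\psi(y)$. For $d\geq3$, Liouville's theorem and \eqref{eq_Mob} give $G_{\phi,\phi}(x,y)=G(x,y)$ whenever $x$ and $y$ lie in the same component of $U$. For $d=2$ we have $\gamma=0$, and the formula is immediate.
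\end{proof}

\begin{lem}\label{lem_cocycle}
For injective holomorphic maps $\phi,\psi:\bD\to\bD$,
\begin{gather}
H_{\phi\circ\psi}(z,w)=H_\psi(z,w)+H_\phi(\psi(z),\psi(w)),\notag\\
\pa_z\pa_wH_\phi(a,a)=\pa_z\pa_w\tilde H_\phi(a,a)=\tfrac1{12}S(\phi)(a),\label{eq_Schw}
\end{gather}
where $S(\phi)=\phi'''/\phi'-\frac32(\phi''/\phi')^2$. Moreover, $H_\phi=0$ if and only if $\phi$ is a M\"obius map.
\end{lem}

\begin{proof}
The cocycle identity follows from $Q_{\phi\circ\psi}(z,w)=Q_\psi(z,w)Q_\phi(\psi(z),\psi(w))$ and its restriction to the diagonal. With derivatives taken at $a$,
\[
Q_\phi(a+x,a+y)=\phi'+\tfrac12\phi''(x+y)+\tfrac16\phi'''(x^2+xy+y^2)+\cdots .
\]
So $\pa_z\pa_w\log Q_\phi(a,a)=\frac16S(\phi)(a)$, and \eqref{eq_Schw} follows from $\tilde H_\phi=\operatorname{Re}\log Q_\phi$. This computation is valid on any open set. M\"obius maps have $H_\phi=0$ by \eqref{eq_Mob}. Conversely, $H_\phi=0$ forces $S(\phi)=0$, which characterizes M\"obius maps.
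\end{proof}

\section{Observables as harmonic functionals}\label{sec_obs}

Parts (1), (2) and (3) of the Main Theorem are proved in Sections~\ref{sec_dual}, \ref{sec_Fock} and~\ref{sec_prod}. Section~\ref{sec_Ward} derives the Ward identity.

\subsection{The cokernel of the Laplacian}\label{sec_dual}

\begin{lem}\label{lem_L2}
For every $A\in H'(U)$ there are a compact set $K\subset U$ and a constant $C$ such that $|A(u)|\leq C\|u\|_{L^2(K)}$ for all $u\in H(U)$.
\end{lem}

\begin{proof}
By continuity, $|A(u)|$ is bounded by a multiple of $\max_{|\alpha|\leq m}\sup_{K_0}|\pa^\alpha u|$ for some $m$ and some compact $K_0\subset U$. For small $\epsilon$, (H2) gives $\pa^\alpha u=(\pa^\alpha\eta)*u$ on $K_0$. Apply the Cauchy--Schwarz inequality with $K=K_0+\overline{B_\epsilon(0)}$.
\end{proof}

\begin{thm}\label{thm_dual}
The map $f\mapsto A_f$ induces an isomorphism $\Cc(U)/\Delta\Cc(U)\cong H'(U)$.
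\end{thm}

\begin{proof}
Each $A_f$ is continuous, and $A_{\Delta h}=0$ by integration by parts.

Let $A\in H'(U)$. By Lemma~\ref{lem_L2} and the Riesz theorem, applied in the closure of $H(U)|_K$ in $L^2(K)$, there is $g\in L^2(K)$ with $A(u)=\int_Kgu$. Take $\eta$ as in (H2) with $\epsilon<\operatorname{dist}(K,\R^d\setminus U)$. Then $f=\eta*g$ lies in $\Cc(U)$, and
\[
\int fu=\int_Kg\cdot(\eta*u)=\int_Kgu=A(u).
\]

Now suppose $A_f=0$, and put $h=Gf$. Since $\Delta h=f$, it suffices to show that $\supp h$ is bounded and contained in $U$. Choose a ball $B$ containing $\supp f$. For $x\notin B$, the function $G(x,\cdot)$ is harmonic on $B$. By (H3) it is a uniform limit on $\supp f$ of harmonic polynomials, so $h(x)=0$. For $p\notin U$, every derivative $\pa_x^\alpha G(p,\cdot)$ belongs to $H(U)$, so all derivatives of $h$ vanish at $p$. As $h$ is harmonic near $p$, it vanishes near $p$ by (H3).
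\end{proof}

Proposition~\ref{prop_Wick}, Theorem~\ref{thm_dual} and \eqref{eq_eigen} prove part (1).

\begin{rem}
The proof of Proposition~\ref{prop_Wick} is unchanged when $f$ ranges over test functions of integral zero, since these contain $\Delta\Cc(U)$. The observables built from such functions, which form the subalgebra considered in \cite{Mo1} for $d=2$, are therefore identified with $\Sym H'(U)_0$.
\end{rem}

\subsection{Decay of coefficients and the Fock space}\label{sec_Fock}

\begin{prop}\label{prop_decay}
The map $A\mapsto(t_n)$ is a bijection from $H'(\bD)$ onto the sequences with $\|t_n\|\leq Cr^n$ for some $C>0$ and $0<r<1$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem_L2} and choose $r<1$ with $K\subset B_r(0)$. Since $t_n$ is homogeneous of degree $n$,
\[
\|t_n\|^2=A(t_n)\leq C\|t_n\|_{L^2(B_r(0))}\leq C\sqrt{\omega_d}\,r^n\|t_n\| .
\]
This is the required bound. If all $t_n$ vanish, then $A=0$ by Lemma~\ref{lem_L2} and (H3).

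Conversely, given such a sequence, choose $r<s<1$. The series $g=\sum_ns^{-n}t_n$ converges in $L^2(S^{d-1})$. The functional $A(u)=(g,u(s\,\cdot))_{L^2(S^{d-1})}$ is continuous, and $A(p)=(t_n,p)$ for $p\in\Harm_n$ by orthogonality.
\end{proof}

For $d\geq3$, the weights defining $H_\CFT$ grow linearly. So $H'(\bD)$ lies in $H_\CFT$, and it is dense because it contains all finite sequences.

For $d=2$, use complex coefficients. Write $\pa^\alpha\delta_a$ for the functional $u\mapsto(-1)^{|\alpha|}\pa^\alpha u(a)$. For $n\geq1$, the space $\Harm_n$ has orthonormal basis $z^n,\bar z^n$. Hence $A\in H'(\bD)_0$ has the weakly convergent expansion
\[
A=\sum_{n\geq0}\frac{a_n\pa_z^{n+1}\delta_0+b_n\pa_{\bar z}^{n+1}\delta_0}{(n+1)!},\qquad
|a_n|^2+|b_n|^2=\|t_{n+1}\|^2,
\]
where $a_n=(-1)^{n+1}A(z^{n+1})$ and $b_n=(-1)^{n+1}A(\bar z^{n+1})$. By Proposition~\ref{prop_decay}, the map $A\mapsto(\sum a_nz^n,\sum b_n\bar z^n)$ is a bijection onto the pairs of series with radius of convergence greater than $1$. These are square integrable on $\bD$ and include the polynomials, so they are dense in $\cB\oplus\overline\cB$.

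The Fock space over a Hilbert space $\mathcal H$ is a completion of $\Sym\mathcal H$ in which $a_1\cdots a_m$ depends continuously on the $a_i$. So a dense subspace $E\subset\mathcal H$ gives a dense subspace $\Sym E$ of the Fock space. This proves part (2).

\begin{rem}
For $d\geq3$, the unitary action of $\mathrm{SO}^+(d,1)$ on $H_\CFT$ constructed in \cite{Mo2} can be seen as follows. Put $\lambda_n=\frac{2n+d-2}{d-2}$. The embedding $A\mapsto(t_n/\lambda_n)$ has the same image as $A\mapsto(t_n)$. Let $\{Y_{n,l}\}_l$ be an orthonormal basis of $\Harm_n$. The rescaled embedding pulls the inner product back to $\kappa(A,B)$, where by the Gegenbauer expansion \cite[Theorem 1.2.6]{DX}
\[
\kappa(x,y)=\sum_{n,l}\lambda_n^{-1}Y_{n,l}(x)Y_{n,l}(y)=\bigl(|x-y|^2+(1-|x|^2)(1-|y|^2)\bigr)^{-\gamma}.
\]
A conformal automorphism $\phi$ of $\bD$ satisfies \eqref{eq_Mob} and $1-|\phi(x)|^2=\Om_\phi(x)(1-|x|^2)$. Thus $\phi_*$ preserves $\kappa$ and extends to a unitary operator. The matrix coefficients $\kappa(\phi_*A,B)$ are continuous in $\phi$.
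\end{rem}

\subsection{The product formula}\label{sec_prod}
Let $k$ be smooth on $U\times U'$ and harmonic in each variable. By Theorem~\ref{thm_dual}, any two functionals have the form $A_f$ and $A_{f'}$. The function $x\mapsto\int k(x,y)f'(y)\,dy$ is harmonic, so $k(A_f,A_{f'})$ is well defined and equals $\iint k(x,y)f(x)f'(y)$.

\begin{thm}\label{thm_star}
Under $\Psi$, the product \eqref{eq_prod} is given by $(\star)$.
\end{thm}

\begin{proof}
Write $A_i=A_{f_i}$, so that $\Psi^{-1}e^{A_i}=e^{-G(f_i,f_i)/2}[e^{f_i}]$. Put $f=\sum_iW_{\phi_i}f_i$. Applying \eqref{eq_prod} and then $\Psi_V$ gives
\[
\exp\Bigl(\frac12G(f,f)-\frac12\sum_iG(f_i,f_i)\Bigr)\,e^{A_f}.
\]
The change of variables in \eqref{eq_cov} gives $A_f=\sum_i\phi_{i*}A_i$ and
\[
G(f,f)=\sum_{i,j}\iint G_{\phi_i,\phi_j}(x,y)f_i(x)f_j(y).
\]
By Lemma~\ref{lem_kernel}, the exponent is the one in $(\star)$.
\end{proof}

The explicit formulas of \cite[\S3.3]{Mo1} are coefficients of $(\star)$. For one embedding, and for two linear observables, we obtain
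\[
\rho_\phi=\Sym(\phi_*)\circ e^{\pa_{k_\phi}},\qquad
\rho_{\phi,\psi}(A,B)=\phi_*A\cdot\psi_*B+G_{\phi,\psi}(A,B).
\]
Here $\phi_*\delta_a=\Om_\phi(a)^\gamma\delta_{\phi(a)}$ and $k(\pa^\alpha\delta_a,\pa^\beta\delta_b)=(-1)^{|\alpha|+|\beta|}\pa_x^\alpha\pa_y^\beta k(a,b)$. For $d\geq3$ and connected domain, Lemma~\ref{lem_kernel} gives $\rho_\phi=\Sym(\phi_*)$, which is naturality.

For the rest of the paper let $d=2$. Then $(\phi_*A)(1)=A(1)$, so the products preserve $\Sym H'(\bD)_0$. The difference $\tilde H_\phi-H_\phi$ is a function of $z$ plus a function of $w$, so the two kernels agree on $H'(\bD)_0$.

As in \cite{Mo1}, we complexify and normalize: we conjugate all products by the automorphism $e^A\mapsto e^{cA}$, where $c^2=-4\pi$, and keep the notation $\rho$. This multiplies the exponent in $(\star)$ by $c^2$, so the kernels become
\begin{equation}\label{eq_norm}
2\tilde H_\phi(z,w)\qquad\text{and}\qquad\log|\phi(z)-\psi(w)|^2 .
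\end{equation}
Let $J(a)$ be the functional $u\mapsto\pa_zu(a)$. Then $\phi_*J(a)=\phi'(a)J(\phi(a))$. The values of the two kernels on $(J(a),J(b))$ are
\[
\frac{\phi'(a)\phi'(b)}{(\phi(a)-\phi(b))^2}-\frac1{(a-b)^2}
\qquad\text{and}\qquad
\frac{\phi'(a)\psi'(b)}{(\phi(a)-\psi(b))^2}.
\]
The antiholomorphic values are their conjugates. Mixed values vanish, since each kernel is locally a holomorphic function plus its conjugate.

Put $T(a)=\frac12J(a)^2$, the coefficient of $s^2$ in $e^{sJ(a)}$. From $(\star)$ and \eqref{eq_Schw},
\begin{equation}\label{eq_T}
\rho_\phi(T(a))=\phi'(a)^2\,T(\phi(a))+\tfrac1{12}S(\phi)(a).
\end{equation}
This is the transformation law of an energy-momentum tensor of central charge $1$. Together with Lemma~\ref{lem_cocycle}, it completes part (3).

\subsection{The Ward identity}\label{sec_Ward}
It remains to confirm that $T$ generates infinitesimal conformal maps. For a finite set $\Sigma\subset\bD$, let $\cJ_\Sigma$ be the span of the functionals $J^{(m)}(a):u\mapsto\pa_z^{m+1}u(a)$ with $a\in\Sigma$ and $m\geq0$. They are linearly independent by polynomial interpolation, and they make sense on any neighbourhood of $\Sigma$.

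Let $v$ be holomorphic on $\bD$. Let $\phi_t$ be the flow of the vector field $v\,\pa_z$, defined for small real $t$ on a relatively compact neighbourhood of $\Sigma$. For $w\notin\Sigma$, let $*$ denote the product for the inclusions into $\bD$ of disjoint neighbourhoods of $w$ and $\Sigma$. An element of $\Sym H'(\bD)$ is determined by the polynomial function it defines on $H(\bD)$. We take derivatives and residues after evaluation at each $u\in H(\bD)$. By polarization, this includes the weak sense used in \cite[\S3.4]{Mo1}.

\begin{thm}\label{thm_Ward}
For $P\in\Sym\cJ_\Sigma$,
\[
\frac{d}{dt}\Big|_{t=0}\rho_{\phi_t}(P)=\sum_{a\in\Sigma}\operatorname*{Res}_{w=a}\,v(w)\,\bigl(T(w)*P\bigr)\,dw .
\]
The derivative and the residues exist in $\Sym\cJ_\Sigma$ and do not depend on the neighbourhoods.
\end{thm}

\begin{proof}
Take $P=e^A$ with $A\in\cJ_\Sigma$, and put $q(a,b)=\frac{v(a)-v(b)}{a-b}$. By $(\star)$ and \eqref{eq_norm}, the value of $\rho_{\phi_t}(e^A)$ at $u$ is $\exp\bigl(\tilde H_{\phi_t}(A,A)+A(u\circ\phi_t)\bigr)$. At $t=0$, the derivatives of $\tilde H_{\phi_t}$ and $u\circ\phi_t$ are $\frac12(q+\bar q)$ and $v\,\pa_zu+\bar v\,\pa_{\bar z}u$. Since $A$ kills antiholomorphic functions, the left side evaluated at $u$ is
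\begin{equation}\label{eq_both}
\Bigl(A(v\,\pa_zu)+\tfrac12q(A,A)\Bigr)e^{A(u)} .
\end{equation}

For the right side, let $\alpha(w)$ be the result of applying $A$ to $a\mapsto\frac1{w-a}$. This is a rational function with poles in $\Sigma$. Inclusions have $\tilde H=0$, so $(\star)$ gives $e^{sJ(w)}*e^A=e^{s\alpha(w)}e^{sJ(w)+A}$. The coefficient of $s^2$ is
\[
T(w)*e^A=\tfrac12\bigl(J(w)+\alpha(w)\bigr)^2e^A .
\]
The Taylor coefficients of $J(w)$ at $a$ are $J^{(m)}(a)/m!$, so each residue lies in $\Sym\cJ_\Sigma$.

The sum of the residues is an integral over a circle in $\bD$ enclosing $\Sigma$. The term $J(w)^2$ is holomorphic and contributes nothing. For $a,b$ inside the circle, Cauchy's formula gives
\[
\frac1{2\pi i}\oint\frac{v(w)\,\pa_zu(w)}{w-a}\,dw=(v\,\pa_zu)(a),\qquad
\frac1{2\pi i}\oint\frac{v(w)\,dw}{(w-a)(w-b)}=q(a,b).
\]
Applying $A$ in $a$, and also in $b$ in the second formula, shows that the terms $J\alpha$ and $\frac12\alpha^2$ contribute the two summands of \eqref{eq_both}. None of these expressions involves the neighbourhoods.
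\end{proof}

\begin{cor}
For $w\in\bD$,
\[
\frac{d}{dt}\Big|_{t=0}\rho_{\phi_t}(T(w))=v(w)J^{(1)}(w)J(w)+2v'(w)T(w)+\tfrac1{12}v'''(w).
\]
\end{cor}

\begin{proof}
Differentiate \eqref{eq_T}, using $\frac{d}{dt}\big|_{t=0}S(\phi_t)=v'''$.
\end{proof}

The last term is the Gelfand--Fuchs cocycle $v\,\pa_z\mapsto\frac1{12}v'''dz^2$. By \eqref{eq_Schw}, it is the first variation of $\pa_z\pa_wH_\phi$ on the diagonal.

\end{document}
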